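# A SHORT PROOF OF THE TAIL APPROXIMATION FOR MAXIMA OF APPROXIMATELY GAUSSIAN RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

Nardi, Siegmund and Yakir gave a second order approximation to the significance level of the maximum score test for a signal of unknown location. We derive it by a short argument that covers discrete observations, every convex parameter set and all thresholds $x=o(n^{1/4})$. The event of a high maximum is bracketed by two counts of approximate critical points, and the Jacobian in these counts is absorbed into an exponential change of measure. An example shows that the original statement needs an identifiability condition and, at the highest thresholds, two corrections, which we supply.

**1. Introduction and summary.** This paper has two purposes. The first is to give a short proof of the main result, Theorem 4.9, of Nardi, Siegmund and Yakir [7]. The second is to determine the form in which that result holds over its whole range of thresholds.

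Let $\{W_u:u\in\mathcal A_n\}$ be $n$ independent observations with mean zero, variance one and cumulant generating functions $\psi_u$. A signal at location $t$ acts on observation $u$ through a known weight $\theta_u(t)$. The location ranges over a compact convex set $T\subset\mathbb R^d$ with nonempty interior. With $I_n(t)=\sum_u\theta_u^2(t)$ and $\beta_u(t)=\theta_u(t)/I_n^{1/2}(t)$, the score field, its maximum and its correlation function are

$$Z(t)=\sum_u\beta_u(t)W_u,\qquad M=\max_{t\in T}Z(t),\qquad R(s,t)=\sum_u\beta_u(s)\beta_u(t).$$

Dependence on $n$ is usually suppressed, and dots denote derivatives in the location. We assume the following on a fixed compact convex set $T'$ that contains $T$ in its interior. The positive constants $c,C$ do not depend on $n$ or $u$.

- **(C1)** $\psi_u(\pm c)\le C$.
- **(C2)** $\theta_u$ and its derivatives up to order three are continuous and bounded by $C$, and $I_n(t)\ge cn$.
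- **(C3)** $R(s,t)\le 1-c\|s-t\|^2$.

For a threshold $x$, the quantities that enter the approximation of [7] are

$$\Lambda=\sum_u\dot\beta_u\otimes\dot\beta_u,\qquad \delta=\frac{x^2}2-\sum_u\psi_u(x\beta_u),\qquad r=\sum_u\beta_u\psi_u'(x\beta_u)-x$$

and $\sigma^2=1-\langle\rho,\Sigma^{-1}\rho\rangle$, where $\rho=\sum_u\beta_u\dot\beta_u\psi_u''(x\beta_u)$ and $\Sigma=\sum_u(\dot\beta_u\otimes\dot\beta_u)\psi_u''(x\beta_u)$. All are functions of $t$. Write $|\Lambda|$ for the determinant, $\phi$ for the standard normal density, $V$ for surface measure on $\partial T$ and $\nu$ for the outer unit normal, which exists $V$-almost everywhere. Where the boundary is given by a constraint $g=0$, we have $\nu=\dot g/\|\dot g\|$.

We shall prove that if $x\to\infty$ and $x=o(n^{1/4})$, then

$$\begin{aligned}\mathbb P(M\ge x)=x^{d-1}(2\pi)^{-d/2}\phi(x)\bigg\{&\int_Te^{-\delta}|\Lambda|^{1/2}e^{-r^2/2\sigma^2}\,dt\\&+\frac1x\Big(\frac\pi2\Big)^{1/2}\int_{\partial T}e^{-\delta}|\Lambda|^{1/2}\langle\nu,\Lambda^{-1}\nu\rangle^{1/2}\,dV+o\Big(\frac{L_n}x\Big)\bigg\},\end{aligned}\tag{1.1}$$

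where

$$L_n=\int_Te^{-\delta}\,dt+\int_{\partial T}e^{-\delta}\,dV.$$

Thus the relative error is $o(1/x)$ in the first term and $o(1)$ in the second.

In [7] the formula is printed with $1-r^2/2\sigma^2$ in place of $e^{-r^2/2\sigma^2}$ and with $o(1/x)$ in place of $o(L_n/x)$. We obtain exactly that version, for all $x=o(n^{1/4})$, whenever the weight $e^{-\delta}$ stays bounded. When the weight is unbounded the printed version can fail, and both changes are needed in general. The scale $L_n$ is already implicit in [7], whose errors are estimated inside an integral against $e^{-\delta}$; see (4.3) there.

Section 2 outlines the argument, and Section 3 shows why the corrections are necessary. The proof occupies Section 4 and ends with the formal statement, Theorem 4.7. Section 5 comments on its scope. Two auxiliary lemmas are proved in the Appendix.

REMARKS. (i) The proof in [7] uses a likelihood ratio method, which is developed further in [10] and [15]. Chan and Lai [5] obtain first order approximations for general asymptotically Gaussian fields. Counting critical points is a standard approach for Gaussian fields [3, 13]. Rabinowitz and Siegmund [8] combined it heuristically with exponential tilting. The work closest to ours in method is that of Chamandy, Worsley, Taylor and Gosselin [4], who use tilting to expand the expected Euler characteristic of a stationary field with densities. They do not prove a corresponding expansion for the tail probability.

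(ii) Several devices below are borrowed. Counting through a window goes back to Kac [6], and a window of positive width is used for non-Gaussian random polynomials in [2]. The basic tilt, and the comparison of a maximum with an integral in Lemma 4.2, come from [7]. The smoothing in Lemma 4.4 follows Stone [12]. The integral in Lemma 4.6 is a weighted form of Hadwiger's representation of the Wills functional; see Vitale [14] for its connection with Gaussian processes.

(iii) Since $1-R(s,t)=\frac12\langle s-t,\Lambda(t)(s-t)\rangle+O(\|s-t\|^3)$, condition (C3) says two things: the eigenvalues of $\Lambda$ are bounded away from zero, and $R$ is bounded away from one outside each neighborhood of the diagonal. The first is assumed in [7]. The second is used tacitly there, after (4.20), and Section 3 shows that it cannot be omitted.

(iv) Stating the conditions on $T'$ loses nothing relative to [7], where four bounded derivatives are assumed. By Stein's extension theorem ([11], Chapter VI, Theorem 5), such functions extend from $T$ to $\mathbb R^d$ with comparable bounds in $W^{4,\infty}$, and hence in $C^3$. The functions $I_n/n$, $\Lambda$ and $R$ are then uniformly Lipschitz near $T$. By (iii), conditions (C2) and (C3) persist on a fixed neighborhood.

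**2. Outline of the argument.** The proof has four steps.

**Localization:** Apart from a negligible event, a field that reaches the level $x$ is close in $C^2$ to one of the deterministic profiles $xR(\cdot,t)$. It therefore has a single high peak, and it is strictly concave near that peak.

**Counting:** We allow the peak to fall slightly outside $T$. A peak at distance $D$ from $T$ produces an exceedance in $T$ when its height is at least about $x+xD^2/2$, so interior and boundary maxima are treated together. The peak is counted by integrating $|\det\ddot Z|$ over the points where $\dot Z$ lies in a cube of side $1/x$.

**Absorbing the determinant:** To the required accuracy, the determinant is the exponential of a linear function of the observations. It can therefore be included in the change of measure. What remains is the probability that $(Z,\dot Z)$ falls in a box with sides of order $1/x$. Its normal approximation has relative error $O(xn^{-1/2})$, which is $o(1/x)$ exactly when $x=o(n^{1/4})$.

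**Integration:** Peaks outside $T$ are discounted by $e^{-x^2D^2/2}$. Integrating this factor away from the boundary gives the coefficient $x^{-1}(\pi/2)^{1/2}$.

The ratio of the maximum of the exponentiated field to its integral, which is the central object in [7], never has to be evaluated. This removes the higher order local field, the normal approximation of the Hessian, the Mills ratio expansion, the Newton–Raphson and quadratic programming iterations, and Wick's formula. Beyond calculus and Fourier inversion, we use only Sobolev's inequality and the local Steiner formula. No result on maxima of random fields is invoked.

**3. An example.** Let $n$ be a multiple of four, let $W_1,\dots,W_n$ be standardized Bernoulli variables with success probability $0.1$, and set

$$\theta_u(t)=2+\cos(t-\pi u/2),\qquad t\in\mathbb R.$$

Then $I_n=9n/2$, $\sum_u\theta_u^3=11n$, $R(s,t)=[8+\cos(s-t)]/9$ and $\Lambda=1/9$. The hypotheses listed in [7] hold on every compact interval. The third cumulant of $W_u$ is positive, so for some constant $\kappa>0$ and for $x=o(n^{1/4})$,

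$$-\delta(t)=\kappa x^3n^{-1/2}+o(1),\qquad r(t)\sim3\kappa x^2n^{-1/2},$$

uniformly in $t$.

The intervals $[0,2\pi]$ and $[0,4\pi]$ give the same maximum, while the leading terms of the approximation differ by a factor of two. Hence a condition such as (C3) is needed.

Now take $T=[0,1]$. Conditions (C1)–(C3) hold, so (1.1) applies, and both $L_n$ and the expression in braces are of order $\exp(\kappa x^3n^{-1/2})$. Replacing $e^{-r^2/2\sigma^2}$ by $1-r^2/2\sigma^2$ changes that expression by an amount of exact order $L_nx^8/n^2$. This is $o(L_n/x)$ only if $x=o(n^{2/9})$.

Finally, let $y=n^\alpha$ with $1/6<\alpha<1/4$. By (1.1), $\mathbb P(M\ge y+1)=o(\mathbb P(M\ge y))$. The variable $M$ is a function of four binomial counts, so it takes at most $n^4$ values. For large $n$ it therefore has an atom $x\in[y,y+1)$ of mass at least $\mathbb P(M\ge x)/(2n^4)$. After division by $x^{d-1}\phi(x)$, this mass tends to infinity. Both versions of the approximation are continuous in the threshold. So neither can have absolute error $o(1/x)$ inside the braces both at this atom and immediately above it.

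**4. Details of the proof.** Throughout, (C1)–(C3) hold, $x\to\infty$, $x=o(n^{1/4})$ and $n$ is large. All estimates are uniform in $t$ and $u$, and $c,C$ may change from line to line. We abbreviate

$$K=x^{d-1}(2\pi)^{-d/2}\phi(x),\qquad w=e^{-\delta}|\Lambda|^{1/2},\qquad\|y\|_t^2=\langle y,\Lambda(t)y\rangle.$$

For a function $f$ on $T'$, let $\|f\|_*$ be the largest supremum norm among its partial derivatives of orders $0$, $1$ and $2$.

4.1. *Tilting and localization.* By (C2), $\beta_u$ and its first three derivatives are $O(n^{-1/2})$. By (C2) and (C3), the eigenvalues of $\Lambda$ lie in $[c,C]$. Differentiating $\sum_u\beta_u^2=1$ gives

$$\sum_u\beta_u\dot\beta_u=0,\qquad\sum_u\beta_u\ddot\beta_u=-\Lambda.\tag{4.1}$$

By (C1), the $\psi_u$ are analytic and uniformly bounded in a fixed complex disc about the origin. Near the origin, the $k$th derivative of $\tilde\psi_u(z)=\psi_u(z)-z^2/2$ is thus $O(|z|^{3-k})$ for $k\le3$, and $z\tilde\psi_u'(z)-3\tilde\psi_u(z)=O(|z|^4)$. Put

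$$m=\sum_u\dot\beta_u\psi_u'(x\beta_u)=-\dot\delta/x.$$

Since $\delta=-\sum_u\tilde\psi_u(x\beta_u)$ and $r=\sum_u\beta_u\tilde\psi_u'(x\beta_u)$, we obtain

$$\delta,\dot\delta,\ddot\delta=O(x^3n^{-1/2})=o(x),\qquad r,m=O(x^2n^{-1/2})=o(1),\qquad xr+3\delta=o(1).\tag{4.2}$$

Call a vector $\lambda=(\lambda_u)$ a *tilt at* $t$ if $\lambda_u=x\beta_u(t)+O(x^{-1}n^{-1/2})$, and define

$$\frac{d\mathbb P_\lambda}{d\mathbb P}=\exp\sum_u\{\lambda_uW_u-\psi_u(\lambda_u)\}.$$

Under $\mathbb P_\lambda$ the $W_u$ are independent, with variances $1+O(xn^{-1/2})$ and means

$$\psi_u'(\lambda_u)=\psi_u'(x\beta_u(t))+O(x^{-1}n^{-1/2})=x\beta_u(t)+o(n^{-1/2}).\tag{4.3}$$

Consequently $X=(Z(t)-x,\dot Z(t))$ satisfies

$$\mathbb E_\lambda X=(r,m)+O(1/x),\qquad\operatorname{Cov}_\lambda X=\operatorname{diag}(1,\Lambda)+o(1/x).\tag{4.4}$$

The choice $\lambda_u=x\beta_u(t)$ shows also that $\sigma^2=1+o(1/x)$.

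Let $U_t(s)=Z(s)-xR(s,t)$ be the deviation of the field from the profile centered at $t$.

LEMMA 4.1. *If $\lambda$ is a tilt at $t$, then $\mathbb E_\lambda\|U_t\|_*^k=O(1)$ for every fixed $k>0$.*

PROOF. Up to sign, a partial derivative of $U_t(s)$ of order at most three has the form $\sum_ub_u(W_u-x\beta_u(t))$ with $b_u=O(n^{-1/2})$. By (4.3), the logarithm of the exponential moment of any such sum is

$$\sum_u\{\psi_u(\lambda_u+b_u)-\psi_u(\lambda_u)-x\beta_u(t)b_u\}=O(1).$$

Each of its moments is therefore bounded, uniformly in $s$. For $k>d$, Sobolev's inequality on the convex body $T'$ ([1], Theorem 4.12) gives

$$\|U_t\|_*^k\le C_k\sum_{|j|\le3}\int_{T'}|\partial^jU_t(s)|^k\,ds.$$

Take expectations. $\square$

LEMMA 4.2. *Let $F$ be the event that $\|U_t\|_*\le x^{1/5}$ for some $t\in T$. Then $\mathbb P(M\ge x,F^c)=o(KL_n/x)$.*

PROOF. If $M\ge x$, then $Z\ge x-C/x$ at all points of $T$ within distance $1/(x\|Z\|_*)$ of a maximizer. By convexity these points have volume at least $c(x\|Z\|_*)^{-d}$. Hence

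$$\mathbf 1\{M\ge x\}\le C(x\|Z\|_*)^d\int_Te^{xZ(t)-x^2}\,dt.$$

Take expectations over $F^c$, and for each $t$ use the tilt $\lambda_u=x\beta_u(t)$. Since $\|Z\|_*\le Cx+\|U_t\|_*$,

$$\mathbb P(M\ge x,F^c)\le Cx^de^{-x^2/2}\int_Te^{-\delta(t)}\,\mathbb E_\lambda\big[(x+\|U_t\|_*)^d;\ \|U_t\|_*>x^{1/5}\big]\,dt.$$

By Lemma 4.1 the last expectation tends to zero faster than any power of $1/x$. $\square$

4.2. *Counting the peak.* Fix $0<\varepsilon<1/2$ and define

$$T_x=\{t:\operatorname{dist}(t,T)\le x^{-3/4}\},\qquad Q=\Big[-\frac1{2x},\frac1{2x}\Big]^d,\qquad G_t=\{\|U_t\|_*\le x^{1/4}\},$$

$$D(t)=\min_{s\in T}\|s-t\|_t,\qquad a_\pm(t)=(1\pm\varepsilon)\,xD^2(t)/2\pm x^{-5/2}.$$

Let $S_\pm$ be the random compact set of $t\in T_x$ for which $G_t$ occurs, $\dot Z(t)\in Q$ and $Z(t)\ge x+a_\pm(t)$. Set

$$N_\pm=x^d\int_{S_\pm}|\det\ddot Z(t)|\,dt.$$

LEMMA 4.3. *For large $n$ and every realization of the field,*

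$$N_+\le\mathbf 1\{M\ge x\}\le N_-+\mathbf 1\{M\ge x,F^c\}.$$

PROOF. On $G_t$, (4.1) gives $\ddot Z(s)=-x\Lambda(t)+O(x\|s-t\|+x^{1/4})$, and (C3) gives $Z(s)\le x-cx\|s-t\|^2+x^{1/4}$. So there is a fixed small $h>0$ such that, for $t\in T_x$, the ball of radius $h$ about $t$ lies in $T'$ and, on $G_t$,

$$(1-\varepsilon/2)\,x\Lambda(t)\le-\ddot Z(s)\le(1+\varepsilon/2)\,x\Lambda(t)\qquad\text{if }\|s-t\|\le h,\tag{4.5}$$

$$Z(s)<x-1\qquad\text{if }\|s-t\|\ge h.\tag{4.6}$$

If $t\in S_\pm$, then by (4.6) all of $S_\pm$ lies inside this ball. There $\dot Z$ is one-to-one, by (4.5). A change of variables gives

$$N_\pm=\operatorname{vol}(\dot Z(S_\pm))/\operatorname{vol}(Q)\le1.\tag{4.7}$$

Next, if $\dot Z(t)\in Q$, then

$$|\langle\dot Z(t),s-t\rangle|\le C\|s-t\|_t/x\le\varepsilon x\|s-t\|_t^2/4+C^2/(\varepsilon x^3).$$

If $G_t$ also occurs, Taylor's formula and (4.5) therefore yield

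$$\Big|Z(t)-Z(s)-\frac x2\|s-t\|_t^2\Big|\le\frac{\varepsilon x}2\|s-t\|_t^2+x^{-5/2},\qquad\|s-t\|\le h.\tag{4.8}$$

Suppose that $S_+$ contains a point $t$. The point $s\in T$ that attains $D(t)$ is within $Cx^{-3/4}$ of $t$, and (4.8) gives $Z(s)\ge Z(t)-a_+(t)\ge x$. Together with (4.7), this proves the first inequality.

For the second, suppose that $M\ge x$ and that $\|U_{t_0}\|_*\le x^{1/5}$ for some $t_0\in T$. Given $v\in Q$, let $t$ maximize $f(s)=Z(s)-\langle v,s\rangle$ over $\|s-t_0\|\le h$. By (4.1) we have $\dot f(t_0)=O(x^{1/5})$, so (4.5) at $t_0$ gives

$$0\le f(t)-f(t_0)\le Cx^{1/5}\|t-t_0\|-cx\|t-t_0\|^2.$$

Thus $\|t-t_0\|\le Cx^{-4/5}$. It follows that $t\in T_x$, and that $t$ is interior to the ball, so $\dot Z(t)=v$. Moreover $G_t$ occurs, because

$$\|U_t\|_*\le\|U_{t_0}\|_*+Cx\|t-t_0\|\le Cx^{1/5}.$$

Choose $s\in T$ with $Z(s)\ge x$. By (4.6) we may apply (4.8), which gives $Z(t)\ge x+a_-(t)$. Hence $t\in S_-$. Since $v$ was arbitrary, $\dot Z(S_-)=Q$ and $N_-=1$. $\square$

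4.3. *The expected count.* By Fubini's theorem, $\mathbb EN_\pm=\int_{T_x}J(t,a_\pm(t))\,dt$, where

$$J(t,a)=x^d\,\mathbb E\big[|\det\ddot Z(t)|;\ G_t,\ \dot Z(t)\in Q,\ Z(t)\ge x+a\big].$$

To evaluate $J$ we need one normal approximation.

LEMMA 4.4. *Let $\lambda$ be a tilt at $t$, and let $p$ be the normal density with the mean and covariance of $X$ under $\mathbb P_\lambda$. If $\ell\ge n^{-1/2}$ and $\Pi\subset\mathbb R^{d+1}$ is a box with sides at most $\ell$, then*

$$\Big|\mathbb P_\lambda(X\in\Pi)-\int_\Pi p\Big|\le Cn^{-1/2}\ell^d(1+\ell).$$

PROOF. See the Appendix. $\square$

LEMMA 4.5. *Let $q=r^2+\langle m,\Lambda^{-1}m\rangle$. Uniformly for $t\in T_x$ and $|a|\le Cx^{-1/2}$,*

$$J(t,a)=Kw(t)\,e^{-xa-q(t)/2}\{1+o(1/x+|a|)\}.$$

PROOF. All functions are evaluated at $t$. On $G_t$ the matrix $H=-\Lambda^{-1}\ddot Z/x$ is within $O(x^{-3/4})$ of the identity, so

$$|\det\ddot Z|=x^d|\Lambda|\det H=x^d|\Lambda|\,e^{\operatorname{tr}H-d}\{1+O(x^{-3/2})\}.$$

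Here $\operatorname{tr}H=\sum_u\zeta_uW_u/x$, where $\zeta_u=-\operatorname{tr}(\Lambda^{-1}\ddot\beta_u)=O(n^{-1/2})$. By (4.1), $\sum_u\zeta_u\beta_u=d$. We choose the tilt

$$\lambda_u=x\beta_u+\zeta_u/x.$$

Then $\sum_u\lambda_uW_u=xZ+\operatorname{tr}H$. The mean value theorem and (4.3) give

$$\sum_u\psi_u(\lambda_u)=\sum_u\psi_u(x\beta_u)+\sum_u\frac{\zeta_u}x\{x\beta_u+o(n^{-1/2})\}=\frac{x^2}2-\delta+d+o(1/x).$$

On passing to $\mathbb P_\lambda$, the factor $e^{\operatorname{tr}H-d}$ therefore cancels:

$$J(t,a)=\{1+o(1/x)\}\,x^{2d}|\Lambda|\,e^{-x^2/2-\delta-xa}\ \mathbb E_\lambda\big[e^{-x(Z-x-a)};\ G_t,\ \dot Z\in Q,\ Z\ge x+a\big].$$

The integrand is at most one, so by Lemma 4.1 deleting $G_t$ changes the expectation by $O(x^{-d-3})$. Since $e^{-y}=\int_y^\infty e^{-s}\,ds$, the expectation without $G_t$ equals

$$\int_0^\infty e^{-s}\,\mathbb P_\lambda\big(X\in[a,a+s/x]\times Q\big)\,ds.\tag{4.9}$$

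By (4.4), the density $p$ has bounded second derivatives, its gradient at the origin is $o(1)$, and

$$p(0)=(2\pi)^{-(d+1)/2}|\Lambda|^{-1/2}e^{-q/2}+o(1/x).$$

The box in (4.9) has volume $sx^{-d-1}$ and lies within $C(1+s)(1/x+|a|)$ of the origin. On it, therefore, $p=p(0)+(1+s)^2o(1/x+|a|)$. The error in Lemma 4.4, with $\ell=(1+s)/x$, is at most

$$Cn^{-1/2}x^{-d}(1+s)^{d+1}=(1+s)^{d+1}o(x^{-d-2}).$$

Hence (4.9) equals $x^{-d-1}\{p(0)+o(1/x+|a|)\}$. Since $p(0)$ is bounded away from zero, the lemma follows. $\square$

4.4. *Integration and the boundary term.* Write

$$B_n=\int_{\partial T}w\,\langle\nu,\Lambda^{-1}\nu\rangle^{1/2}\,dV,$$

and note that $B_n=O(L_n)$. The contribution of peaks outside $T$ is given by a deterministic lemma.

LEMMA 4.6. *For each fixed $b>0$,*

$$x\int_{T_x\setminus T}w\,e^{-bx^2D^2/2}\,dt=\Big(\frac\pi{2b}\Big)^{1/2}B_n+o(L_n).$$

PROOF. See the Appendix. $\square$

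We can now state and prove the result.

THEOREM 4.7. *Let $T\subset\mathbb R^d$ be compact and convex with nonempty interior, and assume* (C1)–(C3). *If $x\to\infty$ and $x=o(n^{1/4})$, then* (1.1) *holds. In addition:*

(a) *If $\delta$ is bounded below, uniformly in $t$ and $n$, then the error in braces is $o(1/x)$, and $e^{-r^2/2\sigma^2}$ may be replaced by $1-r^2/2\sigma^2$ or by $1$. This is always the case when $x=O(n^{1/6})$.*

(b) *With no condition on $\delta$, the factor $e^{-r^2/2\sigma^2}$ in* (1.1) *may be replaced by $1-r^2/2\sigma^2$ when $x=o(n^{2/9})$, and by $1$ when $x=o(n^{1/5})$.*

PROOF. Lemmas 4.2 and 4.3 give

$$\mathbb EN_+\le\mathbb P(M\ge x)\le\mathbb EN_-+o(KL_n/x).$$

On $T$ we have $a_\pm=\pm x^{-5/2}$. On $T_x\setminus T$ we have $a_\pm=O(x^{-1/2})$ and $q=o(1)$. By Lemmas 4.5 and 4.6,

$$\frac{\mathbb EN_\pm}K=\int_Tw\,e^{-q/2}\,dt+\frac1x\Big(\frac\pi{2(1\pm\varepsilon)}\Big)^{1/2}B_n+o(L_n/x).$$

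Since $\varepsilon$ is arbitrary and $B_n=O(L_n)$, this proves (1.1) with $q$ in place of $r^2/\sigma^2$.

Now $q-r^2/\sigma^2=O(\|m\|^2)+o(1/x)$. Recall that $m=-\dot\delta/x$. The divergence theorem, applied to $e^{-\delta}\dot\delta$, and (4.2) give

$$\int_Te^{-\delta}\|m\|^2\,dt=\frac1{x^2}\Big\{\int_Te^{-\delta}\operatorname{tr}\ddot\delta\,dt-\int_{\partial T}e^{-\delta}\langle\dot\delta,\nu\rangle\,dV\Big\}=o(L_n/x).$$

This proves (1.1).

In case (a), $L_n=O(1)$, and the last relation in (4.2) gives $e^{-\delta}r^2\le Cx^{-2}e^{-\delta}(1+\delta^2)=O(x^{-2})$. If $x=O(n^{1/6})$, then $\delta$ is bounded by (4.2).

In case (b), the two replacements change the factor by $O(r^4)=O(x^8/n^2)$ and $O(r^2)=O(x^4/n)$, respectively. These are $o(1/x)$ in the stated ranges. $\square$

**5. Scope of the result.** In three respects the proof needs less than [7]. The boundary of the convex set $T$ need not be piecewise smooth. Three derivatives of $\theta_u$ suffice. The joint covariance of the field, its gradient and its Hessian may be singular, whereas Section 4.3 of [7] assumes that it is not. We have not pursued the higher order expansions sketched in [7]. For these, the quadratic terms in $\log\det H$ would have to be retained.

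## APPENDIX: PROOFS OF TWO LEMMAS

PROOF OF LEMMA 4.4. Put $\eta=n^{-1/2}$ and $b_u=(\beta_u(t),\dot\beta_u(t))$. The characteristic function of $(Z(t),\dot Z(t))$ under $\mathbb P_\lambda$ is

$$\exp\sum_u\{\psi_u(\lambda_u+i\langle\omega,b_u\rangle)-\psi_u(\lambda_u)\}.$$

For $\|\omega\|\le c_0/\eta$, with $c_0$ a small constant, the exponent differs from its second order Taylor polynomial by $O(\eta\|\omega\|^3)$. Use (4.4) and $|e^z-1|\le|z|e^{|z|}$, and decrease $c_0$ if necessary. In this range, the characteristic functions of $X$ and of $p$ then differ by at most $C\eta\|\omega\|^3e^{-c\|\omega\|^2}$.

Let $Y$ be independent of $X$, with density proportional to $|\hat g|^2$. Here $\hat g$ is the Fourier transform of a fixed smooth bump function $g\ge0$ supported in $\|\omega\|\le c_0/2$. Then $Y$ has all moments, $\mathbb P(\|Y\|\le1)>0$, and the characteristic function of $\eta Y$ vanishes for $\|\omega\|>c_0/\eta$. Convolution with the law of $\eta Y$ changes the Lipschitz function $p$ by $O(\eta)$. So, by Fourier inversion, $X+\eta Y$ has a density equal to $p+O(\eta)$, uniformly on $\mathbb R^{d+1}$. In particular,

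$$\mathbb P_\lambda(X+\eta Y\in\Pi)=\int_\Pi p+O(\eta\ell^{d+1}).$$

It remains to remove $Y$. Write $E^h$ for the closed $h$-neighborhood of a closed set $E$. Since the density just found is bounded,

$$\mathbb P_\lambda(X\in E)\,\mathbb P(\|Y\|\le1)\le\mathbb P_\lambda(X+\eta Y\in E^\eta)\le C\operatorname{vol}(E^\eta).$$

If exactly one of $X$ and $X+\eta Y$ lies in $\Pi$, then $X\in(\partial\Pi)^{\eta\|Y\|}$. Condition on $Y$, and use the last display together with $\operatorname{vol}((\partial\Pi)^h)\le Ch(\ell+h)^d$. Since $\ell\ge\eta$, this event has probability at most $C\eta\ell^d\,\mathbb E(1+\|Y\|)^{d+1}$. $\square$

PROOF OF LEMMA 4.6. We first treat Euclidean distance. For a fixed continuous function $\chi\ge0$, we claim that

$$x\int_{T_x\setminus T}\chi w\,e^{-x^2\operatorname{dist}(t,T)^2/2}\,dt=\Big(\frac\pi2\Big)^{1/2}\int_{\partial T}\chi w\,dV+o\Big(\int_{\partial T}w\,dV\Big).\tag{A.1}$$

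Let $\bar t$ be the point of $T$ nearest to $t$, and let $s=\|t-\bar t\|$. The local Steiner formula ([9], Section 4.2) states that the image of Lebesgue measure on $\mathbb R^d\setminus T$ under $t\mapsto(\bar t,s)$ is

$$\sum_{j=1}^d\mu_j(d\bar t)\,s^{j-1}\,ds,$$

where the $\mu_j$ are finite nonnegative measures on $\partial T$ and $\mu_1=V$.

By (4.2), $\log w$ has Lipschitz constant at most $\gamma x$, for a sequence $\gamma\to0$ that we may take to be at least $1/x$. So $w(t)/w(\bar t)$ lies between $e^{-\gamma xs}$ and $e^{\gamma xs}$. Also $\chi(t)=\chi(\bar t)+o(1)$ on $T_x$, and the upper limit of $xs$ tends to infinity. By dominated convergence in the variable $xs$, the left side of (A.1) equals

$$\sum_{j=1}^dx^{1-j}\int_{\partial T}\{k_j\chi+o(1)\}\,w\,d\mu_j,\qquad k_j=\int_0^\infty s^{j-1}e^{-s^2/2}\,ds.$$

The term $j=1$ is the right side of (A.1).

To bound the other terms, put $h=1/(\gamma x)\le1$, and let $E$ be a ball of radius $h$ centered on $\partial T$. The points with $\bar t\in E$ and $s\le h$ lie in a ball of radius $2h$, so the Steiner formula gives $\mu_j(E)\le Ch^{d-j}$. Also $V(E)\ge ch^{d-1}$, because $\partial T$ is compact and locally a Lipschitz graph. Since $w$ changes by at most a factor $e$ over distance $h$, Fubini's theorem gives

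$$\int w\,d\mu_j\le Ch^{1-d}\iint_{\|y-z\|\le h}w(z)\,V(dz)\,\mu_j(dy)\le Ch^{1-j}\int w\,dV.$$

The $j$th term is therefore $O(\gamma^{j-1})\int w\,dV$, which proves (A.1).

Next, let $\Gamma$ be a fixed positive definite matrix. The map $t\mapsto\Gamma^{1/2}t$ multiplies volume by $|\Gamma|^{1/2}$ and surface measure by $|\Gamma|^{1/2}\langle\nu,\Gamma^{-1}\nu\rangle^{1/2}$. It changes the Lipschitz constant of $\log w$ and the thickness of $T_x\setminus T$ only by bounded factors, so the preceding argument applies to the image. Thus (A.1) holds for distance in the norm $\langle y,\Gamma y\rangle^{1/2}$, with the extra factor $\langle\nu,\Gamma^{-1}\nu\rangle^{1/2}$ in the main boundary integral.

Finally, the functions $\Lambda$ are uniformly bounded and uniformly Lipschitz. It suffices to prove the lemma along a subsequence of any given subsequence, so we may assume that they converge uniformly. Given $0<\varepsilon'<1$, choose a fixed finite continuous partition of unity $\{\chi_i\}$ on $T'$ and fixed matrices $\Gamma_i$ such that, for large $n$,

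$$(1-\varepsilon')\Gamma_i\le b\Lambda(t)\le(1+\varepsilon')\Gamma_i\qquad\text{on the support of }\chi_i.$$

On that support, $bD^2(t)$ lies between the squared distances from $t$ to $T$ defined by $(1\pm\varepsilon')\Gamma_i$. Apply the constant matrix case to these two bounds and sum over $i$. The left side of the lemma equals

$$\{1+O(\varepsilon')\}\Big(\frac\pi{2b}\Big)^{1/2}B_n+o(L_n).$$

Since $\varepsilon'$ is arbitrary, the proof is complete. $\square$
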